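\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\renewenvironment{proof}{{\bf Proof:}}{\hspace*{\fill}$\Box$\par\vspace{2mm}}

\begin{document}
\title{Drawing Graphs as Spanners by Contracting Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Aichholzer et al.\ proved that, for any $\epsilon>0$, a connected planar graph
can be drawn with straight edges and without crossings so that any two vertices
are joined by a path shorter than $1+\epsilon$ times their Euclidean distance.

We give a short proof of this theorem: contract an edge, draw the smaller graph,
and restore the edge as a very short segment. The proof also allows one to
prescribe the plane embedding and a spanning tree that contains all the short
paths.

As a complement, we shorten the proof of the same authors' theorem relating
toughness to edge-length ratio.
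\end{abstract}

\section{Introduction}

A straight-line drawing of a graph is a good \emph{spanner} if travelling along
its edges is never much longer than travelling in a straight line. The worst
ratio between these two distances, over all pairs of vertices, is called the
\emph{spanning ratio}. In most of the literature the points are given and the
edges have to be selected; see the survey by Bose and Smid~\cite{bs}.

Aichholzer, Borrazzo, Bose, Cardinal, Frati, Morin, and Vogtenhuber~\cite{abb}
studied the reverse problem, in which the graph is given and the points have to
be selected. Their central result~\cite[Theorem~4]{abb} is that connected planar
graphs have planar straight-line drawings with spanning ratio arbitrarily close
to~$1$. Their proof, the only one we are aware of, inserts each vertex very far
from the previous ones. This requires a triangulation of the input graph with a
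canonical ordering whose prefixes all induce connected subgraphs of the input
graph. Most of the work goes into constructing the triangulation and the ordering
simultaneously, by a case analysis that maintains several invariants and
modifies the embedding along the way.

We instead insert each vertex very \emph{close} to one of its neighbors. The
inverse of this operation is an edge contraction, which, unlike a vertex
deletion, cannot disconnect a graph. Hence any triangulation will do, and no
ordering has to be constructed.

Drawing by contraction is a classical technique that goes back to
F\'ary~\cite{f}. We follow the version by Wood~\cite{wo}, who finds the edge to
be contracted inside an innermost separating triangle. Reinserting vertices close
to existing ones, so as to almost preserve lengths, was used by Borrazzo and
Frati~\cite{bf} to draw bipartite planar graphs with nearly equal edge lengths.
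What we add is that the contracted edge can always be taken from a prescribed
connected spanning subgraph, and that this choice keeps the spanning ratio of
that subgraph under control.

The paper contains two contributions.
\begin{itemize}
\item First, in Section~\ref{se:planar}, we give the new proof for planar graphs.
It works for every embedding and every spanning tree, and it also yields the
analogous result for non-planar graphs.
\item Second, in Section~\ref{se:ratio}, which is independent of
Section~\ref{se:planar}, we revisit the other principal result of~\cite{abb},
which concerns toughness. There we keep the original strategy and simplify its
geometry.
\end{itemize}

\section{Preliminaries}

Graphs are finite and simple. For an edge $uv$ of a graph $H$, the
\emph{contraction} $H/uv$ is obtained by deleting $v$ and making $u$ adjacent to
all the other neighbors of $v$. If $H$ is connected, then so is $H/uv$.

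In a \emph{straight-line drawing}, vertices are distinct points and edges are
segments. We write $\|pq\|$ for the Euclidean distance between two vertices $p$
and $q$, and $\pi(p,q)$ for the smallest total edge length of a path between
them. The \emph{spanning ratio} is the maximum of $\pi(p,q)/\|pq\|$ over all
$p\neq q$; it is $1$ for a single vertex. The \emph{edge-length ratio} is the
largest edge length divided by the smallest one. A drawing is \emph{proper} if
no edge passes through a vertex, and \emph{planar} if, moreover, edges meet only
at shared end-vertices.

A \emph{plane graph} is a connected planar graph with a fixed \emph{embedding},
that is, with the cyclic orders of edges around the vertices and the outer face
given by some planar drawing with curved edges. It is a \emph{triangulation} if
all its faces, including the outer one, are bounded by $3$-cycles. We use two
textbook facts; see, e.g.,~\cite[Chapter~4]{d}. Every plane graph with at least
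three vertices can be extended to a triangulation by adding edges. In a
triangulation with at least four vertices, the neighbors of a vertex, in their
cyclic order, form a cycle. A cycle \emph{encloses} the vertices that lie
strictly inside it.

\section{Drawings with Spanning Ratio Close to $\mathbf 1$}\label{se:planar}

Our goal is the following theorem.

\begin{theorem}[Aichholzer et al.~\cite{abb}]\label{th:planar}
Let $H$ be a connected planar graph and let $\epsilon>0$. Then some planar
straight-line drawing of $H$ has spanning ratio less than $1+\epsilon$.
\end{theorem}

Fix $\epsilon>0$, and call a straight-line drawing \emph{good} if its spanning
ratio is less than $1+\epsilon$. We need one lemma for distances and one for
planarity.

\begin{lemma}\label{le:expand}
Let $uv$ be an edge of a connected graph $H$, and consider a good drawing of
$H/uv$. Placing $v$ at any point distinct from $u$ and sufficiently close to it
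gives a good drawing of $H$.
\end{lemma}

\begin{proof}
The pair $\{u,v\}$ has ratio $1$, since $uv$ is an edge. To deal with the other
pairs, temporarily place $v$ on top of $u$. Every path of $H/uv$ then gives a
walk of the same length in $H$, as we can switch between $u$ and $v$ at no cost.
Thus every pair $\{p,q\}\neq\{u,v\}$ of distinct vertices is joined in $H$ by a
walk of length less than $(1+\epsilon)\|pq\|$. These are finitely many strict
inequalities between continuous functions of the position of $v$, so they still
hold when $v$ is moved slightly.
\end{proof}

\begin{lemma}\label{le:triangulation}
Let $H$ be a connected spanning subgraph of a triangulation $G$. Then $G$ has a
planar straight-line drawing, with the given embedding, whose restriction to $H$
is good.
\end{lemma}

\begin{proof}
We use induction on the number $n$ of vertices. If $n=3$, then $H$ contains a
path $(a,b,c)$, and we draw $G$ as a triangle with $b$ sufficiently close to the
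midpoint of $\overline{ac}$. Assume that $n\geq 4$.

{\bf Contraction.} Among the $3$-cycles of $G$ that enclose at least one vertex
(the outer cycle is one of them), let $\Delta$ enclose the fewest. Let $v$ be a
vertex enclosed by $\Delta$, and let $u$ be a neighbor of $v$ \emph{in $H$}. Let
$C=(u=w_1,w_2,\dots,w_k)$ be the cycle formed by the neighbors of $v$ in $G$, in
counter-clockwise order.

We claim that $uw_i$ is not an edge of $G$ for $3\leq i\leq k-1$. Otherwise, the
$3$-cycle $(u,v,w_i)$ would separate $w_2$ from $w_k$, and hence enclose a
vertex. By planarity, this cycle would lie in the closed region bounded by
$\Delta$. As it does not enclose $v$, it would enclose fewer vertices than
$\Delta$, a contradiction.

Therefore, deleting $v$ and drawing the edges $uw_3,\dots,uw_{k-1}$ inside $C$
produces a triangulation. This is $G/uv$, and $H/uv$ is a connected spanning
subgraph of it. By induction, $G/uv$ has a planar straight-line drawing, with
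this embedding, whose restriction to $H/uv$ is good.

{\bf Expansion.} In this drawing $C$ is a simple polygon, whose sides we direct
counter-clockwise. Place $v$ near $u$, on the ray bisecting the interior angle of
$C$ at $u$. Half of this angle is strictly between $0^\circ$ and $180^\circ$, so
$v$ is strictly to the left of the lines through the two sides incident to $u$.
Every other side $w_iw_{i+1}$ bounds a triangular face $(u,w_i,w_{i+1})$ inside
$C$. Hence $u$ is strictly to the left of the line through that side, and so is
$v$, if it is close enough to $u$.

Being strictly to the left of all the sides, $v$ is in the interior of the kernel
of $C$; that is, it lies inside $C$ and sees all of its vertices. Thus,
replacing the diagonals $uw_3,\dots,uw_{k-1}$ with the segments $vw_1,\dots,vw_k$
gives a planar straight-line drawing of $G$ with the given embedding. By
Lemma~\ref{le:expand}, its restriction to $H$ is good if $v$ is close enough
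to~$u$.
\end{proof}

Theorem~\ref{th:planar} follows at once. It is trivial if $H$ has at most two
vertices. Otherwise, embed $H$, extend it to any triangulation $G$, apply
Lemma~\ref{le:triangulation}, and erase the added edges.

Applying the lemma to $G$ and to a spanning tree of $H$ gives more.

\begin{corollary}\label{co:tree}
Let $H$ be a plane graph, let $T$ be a spanning tree of $H$, and let
$\epsilon>0$. Then $H$ has a planar straight-line drawing, with the given
embedding, in which $T$ alone has spanning ratio less than $1+\epsilon$.
\end{corollary}

The orderings of~\cite{abb} cannot preserve every embedding. Indeed, consider a
triangle with a pendant vertex attached to each corner and embedded inside the
triangle. If all the prefixes of an ordering are connected, then the last corner
precedes its pendant vertex, which is therefore not inserted in the outer face.

When planarity is not required, Lemma~\ref{le:expand} suffices on its own.

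\begin{theorem}[Aichholzer et al.~\cite{abb}]
Let $H$ be a connected graph and let $\epsilon>0$. Then some proper straight-line
drawing of $H$ has spanning ratio less than $1+\epsilon$.
\end{theorem}

\begin{proof}
We construct a good drawing with no three collinear vertices. This is trivial for
a single vertex. Otherwise, take any edge $uv$, draw $H/uv$ by induction, and
apply Lemma~\ref{le:expand}, keeping $v$ off the lines through two other
vertices.
\end{proof}

\section{Drawings with Small Edge-Length Ratio}\label{se:ratio}

The \emph{toughness} of a graph is the minimum of $|S|/c$ over all the vertex
sets $S$ whose removal leaves $c\geq 2$ connected components. We prove the
following explicit form of~\cite[Theorem~6]{abb}. The exponent $\alpha$ is the
same as in~\cite{abb}. In part~(b), the assumption that $\tau$ is rational is
necessary, since a finite toughness is a ratio of integers.

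\begin{theorem}\label{th:tough}
Let $\epsilon,\tau>0$, and set $\gamma=\lceil 2/\epsilon\rceil$,
$d=\lceil 1/\tau\rceil+2$, $\rho=\frac{d}{d-1}$, and
$\alpha=\log_\rho(\gamma+2)$.
\begin{enumerate}
\item[(a)] Any graph with $n$ vertices and toughness $\tau$ has a proper
straight-line drawing with spanning ratio less than $1+\epsilon$ and edge-length
ratio less than $2n^\alpha$.
\item[(b)] If $\tau<1$ is rational, then some graph with toughness $\tau$ has,
for every $s\geq 1$, edge-length ratio at least $2^{1/(8\tau s^2)-2}$ in all its
straight-line drawings with spanning ratio at most $s$.
\end{enumerate}
\end{theorem}

As in~\cite{abb}, we reduce part~(a) to trees by means of a theorem of
Win~\cite{wi}: \emph{for any integer $d\geq 3$, a graph with toughness at least
$1/(d-2)$ has a spanning tree with maximum degree at most $d$}. We also use the
recursion of~\cite{abb}, which is based on the standard edge separator for
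trees~\cite{v}. However, we run it on a line and perturb only once, at the end.

\begin{lemma}\label{le:line}
For an integer $k\geq 0$, let $T$ be a rooted tree with maximum degree at most
$d$ and with $m<2\rho^k$ edges. Then $T$ can be drawn with spanning ratio less
than $1+2/\gamma$ on distinct integer points of the interval
$[0,2(\gamma+2)^k)$, with the root at $0$ and each child to the right of its
parent.
\end{lemma}

\begin{proof}
We use induction on $k$. The case $m\leq 1$, which covers $k=0$, is trivial.
Otherwise, remove an edge $uv$ so as to minimize the number $a$ of edges in the
larger remaining tree, say the one containing $u$. Then $a\leq m/\rho$. If not,
one of the at most $d-1$ branches at $u$ in that tree would have more than $m/d$
edges, counting its edge $uw$ at $u$. Removing $uw$ instead of $uv$ would leave
fewer than $a$ edges on the side of $w$, and fewer than $m-m/d<a$ on the side
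of~$u$.

Let $T_1$ be the remaining tree that contains the root. Let $T_2$ be the other
one, rooted at its end-vertex of $uv$. By induction, draw both in $[0,L)$, where
$L=2(\gamma+2)^{k-1}$, and then shift $T_2$ to the right by $(\gamma+1)L$. Only
the ratio of pairs $p\in T_1$, $q\in T_2$ needs to be checked. Let $x_p$ and
$x_q$ be their coordinates, so that $x_p<L$ and $\|pq\|>\gamma L$. The walk
through the root gives
\[
\pi(p,q)\leq x_p+x_q=\|pq\|+2x_p<(1+2/\gamma)\,\|pq\|,
\]
as required.
\end{proof}

To prove part~(a), apply Lemma~\ref{le:line} to the spanning tree given by Win's
theorem, with $k=\lfloor\log_\rho n\rfloor$; note that
$n<\rho^{k+1}\leq 2\rho^k$. Then add the remaining edges. The spanning ratio is
less than $1+\epsilon$. All the distances between vertices lie in
$[1,2n^\alpha)$, so the edge-length ratio is less than $2n^\alpha$. Both strict
inequalities survive a small perturbation of the vertices into general position,
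which makes the drawing proper.

For part~(b) we use a vertex with many pendant neighbors, as in~\cite{abb}. We
replace the disk-packing argument used there with a partition into cones, in the
manner of Yao~\cite{y}.

\begin{lemma}\label{le:cones}
If a vertex $r$ of a connected graph has $\ell$ neighbors of degree $1$, then
every straight-line drawing with spanning ratio at most $s$ has edge-length ratio
at least $2^{\ell/(8s^2)-1}$.
\end{lemma}

\begin{proof}
Cover the plane with $\lceil 2\pi s\rceil\leq 8s$ cones with apex $r$ and angle
$1/s$ radians. One of them contains $h\geq \ell/(8s)$ of the $\ell$ neighbors.
Let $p$ and $q$ be two of these, at distances $a\leq b$ from $r$. Moving from $p$
along a circle centered at $r$ and then radially shows that
$\|pq\|\leq a/s+(b-a)$. Hence $a+b=\pi(p,q)\leq a+s(b-a)$, which gives
$b\geq (1+1/s)a\geq 2^{1/s}a$. Sorting the $h$ neighbors by distance from $r$, we
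get an edge-length ratio of at least $2^{(h-1)/s}\geq 2^{\ell/(8s^2)-1}$.
\end{proof}

Now write $\tau=i/j$ for positive integers $i<j$, and let
$\ell=\lfloor 1/\tau\rfloor-1$. Take a clique $K$ on $i$ vertices, one of which
is $r$, and $j$ further vertices. Join $\ell$ of these to $r$ only, and the
others to all of $K$. Removing a superset of $K$ leaves at most $j$ components,
and removing $K$ itself leaves exactly $j$. Any other disconnecting set is
non-empty and leaves at most $\ell+1\leq 1/\tau$ components. Thus the toughness
is $\tau$. Since $\ell>1/\tau-2$, Lemma~\ref{le:cones} gives part~(b), and
Theorem~\ref{th:tough} is proved.

\section{Open Problems}

The proof of Lemma~\ref{le:triangulation} does not estimate how short the
restored edges have to be. For fixed $\epsilon$, can the drawings of
Corollary~\ref{co:tree} always have edge-length ratio $2^{\mathcal O(n)}$? By
Lemma~\ref{le:cones}, this would be optimal.

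Aichholzer et al.~\cite{abb} asked whether planar graphs whose toughness is
bounded away from zero have planar straight-line drawings with constant spanning
ratio and polynomial edge-length ratio. Our arguments do not settle this. Could
contracting many edges at a time lead to such drawings?

\end{document}
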